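# A Laplace gap implies a strong spectral gap in rank one, uniformly in all unitary twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelmer, Khalil and Sarkar proved that $L^2(\Gamma\backslash \mathrm{SO}(d+1,1)^\circ)$ has a strong spectral gap when $\Gamma$ is Zariski dense and geometrically finite with critical exponent greater than $d/2$. We replace geometric finiteness by the necessary condition that the bottom of the Laplace spectrum be isolated, and we treat all rank one symmetric spaces. The non-spherical gap we obtain is uniform over all subgroups and all unitary twists of $\Gamma$. For real hyperbolic spaces this gives a necessary and sufficient condition for a strong spectral gap. The proof uses neither symbolic coding nor exponential mixing.

## 1. Introduction

Let $X=G/K$ be a rank one symmetric space of noncompact type with maximal sectional curvature $-1$, where $G=\mathrm{Isom}(X)^\circ$. Let $D$ be its volume entropy, so $D=d$ for $X=\mathbb H^{d+1}$. Let $M<K$ be the stabilizer of a unit tangent vector.

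The non-tempered irreducible unitary representations of $G$ are Langlands quotients $J(\sigma,s)$ with $\sigma\in\widehat M$ and $s>D/2$. For $\mathrm{SO}(d+1,1)^\circ$ these are the quasi-complementary series of [KKS]. The representation $J(\sigma,s)$ is spherical exactly when $\sigma=\mathbf 1$, and it then corresponds to the Laplace eigenvalue $s(D-s)$.

Throughout, $\Gamma<G$ is a discrete, virtually torsion-free subgroup with critical exponent $\delta>D/2$, and $Y=\Gamma\backslash X$. Every finitely generated subgroup of $G$ is virtually torsion-free, by Selberg's lemma. The bottom of the spectrum of the Laplacian on $L^2(Y)$ is $\lambda_0=\delta(D-\delta)$ [Su, Co].

Following [MO, KKS], $L^2(\Gamma\backslash G)$ has a **strong spectral gap** if:

1. it contains no $J(\sigma,\delta)$ with $\sigma\ne\mathbf 1$;
2. for some $\kappa>0$, it weakly contains no $J(\sigma,s)$ with $\delta-\kappa<s<\delta$.

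Let $\kappa(\Gamma)$ be the supremum of the $\kappa\in[0,\delta-D/2]$ for which the exclusion in (2) holds. Define $\kappa_{\rm sph}(\Gamma)$ in the same way using only $\sigma=\mathbf 1$. We say that $\Gamma$ has a **Laplace gap** if $\kappa_{\rm sph}(\Gamma)>0$, that is, if $\lambda_0$ is isolated in the spectrum of the Laplacian on $L^2(Y)$.

### Previous results

Let $\Gamma<\mathrm{SO}(d+1,1)^\circ$ be Zariski dense and geometrically finite. It has a Laplace gap by Lax–Phillips [LP]. Mohammadi and Oh [MO] deduced a strong spectral gap when $\delta>d-1$, a range in which there are no non-spherical complementary series. They conjectured it for all $\delta>d/2$. Kelmer, Khalil and Sarkar [KKS] proved the conjecture, using exponential mixing of the frame flow due to Sarkar–Winter [SW] and Li–Pan–Sarkar [LPS].

The gap of [KKS] is uniform in families with a uniform mixing rate. Such rates are known for certain congruence covers of thin groups, by Oh–Winter [OW] and Sarkar [Sa1, Sa2]; the recent paper [Sa2] allows cusps. In the other rank one spaces, exponential mixing is known for the frame flow of convex cocompact groups [CS] and for the geodesic flow of geometrically finite groups [Kh]. All these results assume geometric finiteness.

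### New results

For a unitary representation $(\varrho,\mathcal H)$ of $\Gamma$, let $\mathrm{Ind}\,\varrho$ be the space of measurable $h:G\to\mathcal H$ with $h(\gamma g)=\varrho(\gamma)h(g)$ and $\|h(\cdot)\|\in L^2(\Gamma\backslash G)$. The group $G$ acts by right translation.

**Theorem 1.** *Suppose that $\Gamma$ is Zariski dense and has a Laplace gap. There is $\eta=\eta(\Gamma)>0$ with the following property. For every unitary representation $\varrho$ of $\Gamma$, if $J(\sigma,s)$ is weakly contained in $\mathrm{Ind}\,\varrho$ and $\sigma\neq\mathbf 1$, then $s\le\delta-\eta$.*

**Corollary 2.** *Let $\Gamma$ and $\eta$ be as in Theorem 1.*

*(a) $L^2(\Gamma\backslash G)$ has a strong spectral gap. This applies to every Zariski dense geometrically finite group with $\delta>D/2$ acting on a real, complex, quaternionic or octonionic hyperbolic space.*

*(b) For every subgroup $\Gamma'<\Gamma$, no $J(\sigma,s)$ with $\sigma\ne\mathbf 1$ and $s>\delta-\eta$ is weakly contained in $L^2(\Gamma'\backslash G)$. If $\Gamma'$ has finite index, then*
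$$\min\{\eta,\kappa_{\rm sph}(\Gamma')\}\le\kappa(\Gamma')\le\kappa_{\rm sph}(\Gamma').$$

Thus an arbitrary family of finite covers has a uniform strong spectral gap if and only if it has a uniform Laplace gap.

**Theorem 3.** *Let $G=\mathrm{SO}(d+1,1)^\circ$. Then $L^2(\Gamma\backslash G)$ has a strong spectral gap if and only if $\Gamma$ is Zariski dense and has a Laplace gap.*

The main theorem of [KKS] is the geometrically finite, real hyperbolic case of Corollary 2(a). Our constant $\eta$ is not effective.

**Example.** Many infinitely generated groups have a Laplace gap. Let $Y_1$ be a geometrically finite real hyperbolic manifold of infinite volume whose group is Zariski dense with exponent $>d/2$. Let $Y_2$ be the quotient by an infinitely generated subgroup of a Schottky group of exponent $\le d/2$. Remove from each $Y_i$ a half-space with embedded $R$-neighbourhood. In $Y_1$, choose it away from the support of a fixed test function with Rayleigh quotient $q<d^2/4$.

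Glue the two pieces along their boundaries. The resulting manifold has $\lambda_0\le q$, and its group is Zariski dense and infinitely generated. A quadratic partition of unity with gradients $O(1/R)$ across the collar shows that its essential spectrum lies above $d^2/4-O(R^{-2})$. So it has a Laplace gap for large $R$.

### Method and credit

Weak containment produces a $\Gamma$-equivariant distribution on $\partial X$ (§8). For large $\sigma$, we show that the frame flow strictly contracts a weighted $L^2$ norm of this distribution, which forces it to vanish (§6). Compactness reduces bounded $\sigma$ to the case $s=\delta$. There, tensor powers reduce the problem to large $\sigma$ again (§7).

Seeking $L^2$ contraction at the scale of the frequency is Dolgopyat's idea [Do]. Its insensitivity to locally constant twists was observed in [OW] and used in [Sa1, Sa2]. Passing from Fourier decay to an uncertainty principle follows Bourgain–Dyatlov [BD]. Deriving Fourier decay from equidistribution is in the spirit of Li [Li2]. Our weights play the roles of the Margulis functions in [Kh] and the large deviation estimate in [LPS]. Ultrapowers and twisted Patterson–Sullivan measures appear in [CDST].

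## 2. Preliminaries

If $X=\mathbb H^2$, then $M$ is trivial and Theorem 1 is vacuous. So assume $\dim X\ge3$; then $M$ is connected. Until the proof of Theorem 3, $\Gamma$ is as in Theorem 1.

Constants $C$ depend only on $\Gamma$, unless further dependence is indicated. We identify functions on, and subsets of, $Y$ with their lifts to $\Gamma\backslash G$ and $G$.

### 2.1. Structure of $G$

Let $o\in X$ be the point fixed by $K$, and let $A=\{a_t\}$ generate the geodesic flow. Write $\mathfrak g=\bigoplus_{|j|\le2}\mathfrak g_j$, where $\mathrm{Ad}(a_t)=e^{jt}$ on $\mathfrak g_j$ and $\mathfrak g_0=\mathfrak m\oplus\mathfrak a$. Put
$$N=\exp(\mathfrak g_{-1}\oplus\mathfrak g_{-2}),\qquad V=\exp(\mathfrak g_1\oplus\mathfrak g_2),\qquad P=MAV.$$
Then $\partial X=G/P=K/M$. Write $g^\pm=\lim_{t\to\pm\infty}ga_to$. The map $n\mapsto(gn)^+$ parametrizes $\partial X\setminus\{g^-\}$, and $v\mapsto(gv)^-$ parametrizes $\partial X\setminus\{g^+\}$.

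Let $B\subset N$ and $B_V\subset V$ be the exponentials of the open unit balls, for an inner product making the $\mathfrak g_j$ orthogonal. Both sets are symmetric, and $a_tBa_{-t}\subset B$ for $t\ge0$. We write $B^2=BB$, and so on.

Let $\dot n\in\mathfrak g_{-1}$ and $\dot v\in\mathfrak g_1$ be the corresponding components of $\log n$ and $\log v$. Let $Z(n,v)$ be the $\mathfrak m$-component of $[\dot n,\dot v]$. For $\xi\in\mathfrak g_1$, define a character of $N$ by $e_\xi(n)=e^{i\,\mathrm{Kil}(\xi,\dot n)}$, where $\mathrm{Kil}$ is the Killing form. With the inner product $-\mathrm{Kil}$ on $\mathfrak m$, we have
$$e^{i\langle\zeta,Z(n,v)\rangle}=e_{[\zeta,\dot v]}(n)\qquad(\zeta\in\mathfrak m).\tag{2.1}$$
Moreover,
$$[\zeta,\mathfrak g_1]\neq0\quad\text{for }0\ne\zeta\in\mathfrak m.\tag{2.2}$$
Otherwise, by the Cartan involution, $\zeta$ would centralize both $\mathfrak g_1$ and $\mathfrak g_{-1}$, which generate $\mathfrak g$.

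If $\tau$ is a multiple of an irreducible representation of $M$, define $|\tau|\ge0$ by $-\sum_a d\tau(Z_a)^2=|\tau|^2$, where $(Z_a)$ is an orthonormal basis of $\mathfrak m$. Then
$$\|d\tau(Z)\|\le|\tau||Z|,\qquad\|\tau(\exp Z)-\tau(\exp Z')\|\le|\tau||Z-Z'|.\tag{2.3}$$
Only finitely many $\sigma\in\widehat M$ have $|\sigma|$ below a given bound.

### 2.2. Principal series

For $(\sigma,E_\sigma)\in\widehat M$ and real $s>D/2$, let
$$I(\sigma,s)=\{f\in C^\infty(G,E_\sigma): f(gma_tv)=e^{-st}\sigma(m)^{-1}f(g)\},$$
with $G$ acting by left translation. We use the following standard facts [Kn, Lemma 7.23 and Theorems 7.24, 8.54, 16.6].

* **(L1)** $I(\sigma,s)$ has a unique irreducible quotient $J(\sigma,s)$. Every non-tempered irreducible unitary representation is of this form.
* **(L2)** If $J(\sigma,s)$ is unitary, its inner product is induced by $\pm\langle\mathcal A_sf,f'\rangle_{L^2(K)}$, where $\mathcal A_s$ is the Hermitian Knapp–Stein operator. For this $\sigma$ and every $s>D/2$, the form is $G$-invariant and $I(\sigma,s)/\ker\mathcal A_s=J(\sigma,s)$. The operator $\mathcal A_s$ is given by an absolutely convergent integral, so it is bounded for the $C^0(K)$ norm and continuous in $s$.
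* **(L3)** A unitary $J(\sigma,s)$ has a $K$-finite unit vector $h_0$ with $\lim_{t\to\infty}e^{(D-s)t}\langle a_th_0,h_0\rangle\ne0$. This is Langlands' limit formula together with polarization.

### 2.3. The Laplace gap

Since $\lambda_0$ is isolated, it is a simple eigenvalue with a positive eigenfunction $\phi$. Normalize $\|\phi\|_2=1$. Fix $s_1\in(D/2,\delta)$ such that the spectrum on $\phi^\perp$ lies in $[s_1(D-s_1),\infty)$.

Let $S_r$ be the operator on $L^2(Y)$ that averages over spheres of radius $r$ in $X$. Let $\varphi_s$ be the spherical function with eigenvalue $s(D-s)$. The spectral theorem and the usual bounds on spherical functions give
$$S_r\phi=\varphi_\delta(r)\phi,\qquad\varphi_\delta(r)\le Ce^{(\delta-D)r},\qquad\|S_r|_{\phi^\perp}\|\le Ce^{(s_1-D)r}.\tag{2.4}$$

**Lemma 2.1.** *Every positive $\lambda_0$-eigenfunction $\phi'$ on $Y$ is a multiple of $\phi$.*

*Proof.* Scale so that $\phi'(o)=\phi(o)$, and put $f=\min(\phi,\phi')\in L^2(Y)$. Then $S_rf\le\varphi_\delta(r)f$, and pairing with $\phi$ gives equality. Hence the nonnegative functions $\phi-f$ and $\phi'-f$ have mean zero on every sphere about $o$. ∎

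### 2.4. Measures

See [Ro, Wi] for the constructions in this subsection. Let $(\mu_x)_{x\in X}$ be a Patterson–Sullivan density of dimension $\delta$. Its support is the limit set $\Lambda$. By Lemma 2.1 we may normalize it so that $|\mu_x|=\phi(x)$. In particular, $\log\phi$ is $\delta$-Lipschitz.

The Bowen–Margulis–Sullivan measure on $G$ gives mass at most $C\phi(x)^2$ to the frames based in the unit ball about $x$. Integrating over $x\in Y$ shows that it is finite on $\Gamma\backslash G$. By the Hopf–Tsuji–Sullivan theorem, $\mu_o$ has no atoms and $\Gamma$ is ergodic for $\mu_o\otimes\mu_o$.

Let $\beta_\xi(x,y)=\lim_{z\to\xi}(\mathrm{dist}(x,z)-\mathrm{dist}(y,z))$. Define measures on $N$ and $V$ by
$$d\mu_g^+(n)=e^{\delta\beta_{(gn)^+}(o,gno)}d\mu_o((gn)^+),\qquad d\mu_g^-(v)=e^{\delta\beta_{(gv)^-}(o,gvo)}d\mu_o((gv)^-).$$
They depend only on $\Gamma g$ and are vaguely continuous in $g$. They give a bounded set $E$ mass at most $C_E\phi(g)$. For $E\subset V$,
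$$\mu^-_{za_L}(a_{-L}Ea_L)=e^{-\delta L}\mu_z^-(E).\tag{2.5}$$

The Burger–Roblin measure $\nu$ on $\Gamma\backslash G$ is given in Hopf coordinates by
$$d\nu(g)=e^{D\beta_{g^+}(o,go)}e^{\delta\beta_{g^-}(o,go)}\,d\mathrm{Leb}(g^+)\,d\mu_o(g^-)\,dt\,dm.$$
Its support is $\{g:g^-\in\Lambda\}$. Suitably normalized, it has the following properties.

* **(B1)** It is right $N$-invariant, and $\int f(ga_t)\,d\nu(g)=e^{(\delta-D)t}\nu(f)$.
* **(B2)** Its projection to $Y$ is $\phi\,d\mathrm{vol}$.
* **(B3)** For symmetric $E\subset V$ and $f\ge0$,
$$\int f(g)\,\mu_g^-(E)\,d\nu(g)=\int\!\!\int_Ef(gv)\,d\mu_g^-(v)\,d\nu(g).$$

To see (B3), note that the lift of $\nu$ to $G$ has conditional measures $\mu_g^-$ on the leaves $gV$. So $d\mu_g^-(v)\,d\nu(g)$ is invariant under $(g,v)\mapsto(gv,v^{-1})$, a map that commutes with $\Gamma$.

Let $\nu_*$ be the measure obtained by exchanging $g^+$ and $g^-$. In the coordinates $(n,p)\mapsto gnp$ on $N\times P$, its lift is the product of $\mu_g^+$ and a fixed smooth measure on $P$.

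We use Winter's qualitative mixing theorem [Wi, Theorem 1.4]. For a Zariski dense group with finite Bowen–Margulis–Sullivan measure, there is $c_\Gamma>0$ such that
$$\lim_{t\to\infty}e^{(D-\delta)t}\int_{\Gamma\backslash G}f(ga_t)f'(g)\,dg=c_\Gamma\,\nu(f)\nu_*(f')\qquad(f,f'\in C_c(\Gamma\backslash G)).\tag{2.6}$$
It is stated there for torsion-free groups. Our case follows by lifting to a finite cover.

## 3. Averaging operators and weights

For $t\ge0$ define
$$\mathcal L_tf(g)=e^{(D-\delta)t}\int_{B^3}f(gna_t)\,dn,\qquad \mathcal K_tf(x)=e^{-\delta t}\int_Xe^{-(D+1)(\mathrm{dist}(x,y)-t)_+}f(y)\,dy.$$
These act on functions on $\Gamma\backslash G$ and on $Y$, respectively. By (B1),
$$\nu(\mathcal L_tf)=|B^3|\,\nu(f)\qquad(f\geq 0).\tag{3.1}$$

Call a measurable $f\ge0$ on $Y$ **$c$-regular** if $f(x)\le cf(y)$ whenever $\mathrm{dist}(x,y)\le1$. Such a function satisfies $\sup_\Omega f\le C_\Omega c\|f\|_2$ for compact $\Omega$. For every $f\geq0$ in $L^2(Y)$, the function $\mathcal K_tf$ is $e^{D+1}$-regular.

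**Lemma 3.1.**

*(a) On $L^2(Y)$ we have $\|\mathcal K_t\|\le C$. For each $\varepsilon>0$ there is a compact $\Omega\subset Y$ with $\|1_{Y\setminus\Omega}\mathcal K_t\|=\|\mathcal K_t1_{Y\setminus\Omega}\|\le\varepsilon$ for all large $t$.*

*(b) If $f$ is $c$-regular, then $\mathcal L_tf\le Cc\,\mathcal K_tf$.*

*(c) Given a compact $\Omega$ and $\varepsilon>0$, there is a compact $\Omega'\supset\Omega$ such that, for all large $t$, every $c$-regular $f$ satisfies*
$$\sup_\Omega\mathcal L_tf\le C_\Omega c\|f\|_2,\qquad\sup_\Omega\mathcal L_t(1_{Y\setminus\Omega'}f)\le\varepsilon c\|f\|_2.$$

*Proof.* (a) The operator $\mathcal K_t$ is a self-adjoint integral of the $S_r$, and a sphere of radius $r$ has area at most $Ce^{Dr}$. By (2.4), $\phi$ is an eigenfunction of $\mathcal K_t$ with eigenvalue at most $C$, and $\|\mathcal K_t|_{\phi^\perp}\|\le Ce^{(s_1-\delta)t}$. Hence
$$\|1_{Y\setminus\Omega}\mathcal K_t\|\le C\|1_{Y\setminus\Omega}\phi\|_2+Ce^{(s_1-\delta)t}.$$

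(b) Bound $f(gna_to)$ by $Cc$ times the integral of $f$ over the unit ball in $X$ about that point. These balls lie within distance $t+C$ of $go$. If the balls for $n$ and $n'$ meet, then $a_{-t}n^{-1}n'a_t$ lies in a fixed compact subset of $N$. So a given point is covered by a set of $n$ of measure at most $Ce^{-Dt}$. This proves (b).

(c) The same argument gives $\mathcal L_t(1_{Y\setminus\Omega'}f)\le Cc\,\mathcal K_t(1_{Y\setminus\Omega''}f)$ whenever $\Omega'$ contains the unit neighbourhood of $\Omega''$. Now apply (a), (b) and the regularity of $\mathcal K_t f$ and $\mathcal K_t(1_{Y\setminus\Omega''}f)$. ∎

**Lemma 3.2.** *Let $b_*>1$. There is $b:Y\to[1,b_*]$ such that $\log b$ is $1$-Lipschitz, $b=b_*$ outside a compact set $\Omega_0$, and the following holds. For every large $t$ there is an $e^{D+3}$-regular function $\Phi$ with*
$$\Phi\ge\phi,\qquad\|\Phi\|_2\le2,\qquad\mathcal L_t\Phi\le Cb^{-2}\Phi.$$
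*The constant $C$ is independent of $b_*$ and $t$.*

*Proof.* Take $\Omega$ from Lemma 3.1(a) with $\varepsilon=b_*^{-2}$, and put $b=\min\{b_*,e^{\mathrm{dist}(\cdot,\Omega)}\}$. For large $t$ we have $\|b^2\mathcal K_t\|\le C_1$, with $C_1$ independent of $b_*$. Set
$$\Phi=\sum_{j\ge0}(2C_1)^{-j}(b^2\mathcal K_t)^j\phi.$$
Each term is $e^{D+3}$-regular. Also $\|\Phi\|_2\le2$ and $b^2\mathcal K_t\Phi\le2C_1\Phi$. Apply Lemma 3.1(b). ∎

## 4. Tame functionals

Fix a large integer $\ell\geq1$ depending only on $G$; it is specified in Lemma 8.1. Give $I(\sigma,s)$ a $K$-invariant $C^\ell(K)$ norm.

**Definition.** A **tame functional of type $(\sigma,s)$** is a linear map $u$ from $I(\sigma,s)$ to the space $\mathcal H$ of some unitary representation $\varrho$ of $\Gamma$, such that $u(\gamma f)=\varrho(\gamma)u(f)$ and the function
$$F(g)=\sup\{\|u(gf)\|:\|f\|_{C^\ell(K)}\le1\}$$
is finite everywhere and belongs to $L^2(Y)$.

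The action of $G$ is locally bounded in the $C^\ell$ norm, so $F$ is $c$-regular for some $c=c(\sigma,s)$. The functional $\mu(f)=\int_{K/M}f\,d\mu_o$ is tame of type $(\mathbf 1,\delta)$, because $|\mu(gf)|\le\phi(g)\|f\|_{C^0(K)}$.

We now localize $u$. Give $\mathcal E=\mathrm{Hom}(E_\sigma,\mathcal H)$ the Hilbert–Schmidt norm and $\mathrm{End}\,E_\sigma$ the operator norm. For $\Psi\in C_c^\infty(N,\mathrm{End}\,E_\sigma)$ and $\mathbf e\in E_\sigma$, let $f_{\Psi\mathbf e}\in I(\sigma,s)$ be the section supported in $NP$ that equals $\Psi\mathbf e$ on $N$. Define $u_g(\Psi)\in\mathcal E$ by
$$u_g(\Psi)\mathbf e=u(gf_{\Psi\mathbf e}).$$
Then $u_g(\Psi T)=u_g(\Psi)T$ for constant $T\in\mathrm{End}\,E_\sigma$. For $u=\mu$ we have $u_g=\mu_g^+$.

Define $C^\ell$ norms on $N$ using left-invariant derivatives. Fix $0\le\chi\in C_c^\infty(B)$ with $\int\chi=1$, and put
$$U(g)=\sup\{\|u_g(\Psi)\|:\Psi\in C_c^\infty(B,\mathrm{End}\,E_\sigma),\ \|\Psi\|_{C^\ell}\le1\},\qquad w(g)=u_g(\chi\,\mathrm{Id}).$$
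The function $U$ is $\Gamma$-invariant and lower semicontinuous. We have $\|w\|\le CU$ and $U\le C_{\sigma,s}F$.

**Lemma 4.1.** *Let $\Psi\in C_c^\infty(B^2,\mathrm{End}\,E_\sigma)$ and $t\ge0$. Put $\Psi_{n,t}(n')=\Psi(na_tn'a_{-t})$. Then*
$$u_g(\Psi)=e^{(D-s)t}\int_{B^3}u_{gna_t}(\chi\Psi_{n,t})\,dn,\tag{4.1}$$
$$\Big\|u_g(\Psi)-e^{(D-s)t}\int_Nw(gna_t)\Psi(n)\,dn\Big\|\le Ce^{-t}\|\Psi\|_{C^\ell}\,e^{(\delta-s)t}\mathcal L_tU(g),\tag{4.2}$$
$$U\le Ce^{(\delta-s)t}\mathcal L_tU.\tag{4.3}$$
*The constants do not depend on $u,\sigma,s,t$.*

*Proof.* The translate by $na_t$ of the section associated with $\chi\Psi_{n,t}\mathbf e$ has the value
$$e^{st}\chi(a_{-t}n^{-1}n'a_t)\Psi(n')\mathbf e$$
at $n'\in N$. This vanishes unless $n\in B^3$, and its integral over $n$ is $e^{(s-D)t}\Psi(n')\mathbf e$. This gives (4.1). The other two statements follow from
$$\|\chi(\Psi_{n,t}-\Psi(n))\|_{C^\ell}\le Ce^{-t}\|\Psi\|_{C^\ell},\qquad\|\chi\Psi_{n,t}\|_{C^\ell}\le C\|\Psi\|_{C^\ell}.\qquad∎$$

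## 5. A qualitative uncertainty principle

**Lemma 5.1.** *For every $g$, the images of $\mu_g^+$ and $\mu_g^-$ under $n\mapsto\dot n$ and $v\mapsto\dot v$ give zero mass to affine hyperplanes.*

*Proof.* It suffices to show that every proper real algebraic subset of $\partial X$ is $\mu_o$-null. Suppose not. Among the irreducible algebraic subsets of positive measure, let $W_1,W_2,\dots$ be those of least dimension. Their pairwise intersections are null, and $\Gamma$ permutes them.

By ergodicity, $\bigcup_iW_i\times W_i$ has full measure, so $\sum_i\mu_o(W_i)^2=|\mu_o|^2$. Hence there is only one $W_i$. It is invariant under $\Gamma$, and therefore under $G$ by Zariski density. This is impossible for a proper nonempty subset. ∎

**Lemma 5.2.** *Let $g_j\to g$ in $G$ and $t_j\to\infty$. Every continuous $f\geq0$ on $\Gamma\backslash G$ with $f=O(\phi)$ satisfies*
$$\limsup_j\mathcal L_{t_j}f(g_j)\le C_g\,\nu(f),$$
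*where $C_g$ is independent of $f$.*

*Proof.* By Lemma 3.1(c), applied to $\phi$, we may assume that $f$ has compact support. Let $O_r\subset P$ be the product of the exponentials of the open $r$-balls in the Lie algebras of $M$, $A$ and $V$. Then $a_{-t}O_ra_t\subset O_r$ for $t\geq0$. So the function $f_r(x)=\sup_{p\in O_r}f(xp^{-1})$ satisfies
$$f(g_jna_t)\le f_r(g_jnpa_t)\qquad(p\in O_r).$$

For large $j$ we have $g_jB^3O_r\subset gB^4O_{2r}$. Choose $f'\in C_c(G)$ between the indicator functions of $gB^4O_{2r}$ and $gB^5O_{3r}$. Averaging over $p$ gives, for small $r$,
$$\mathcal L_{t_j}f(g_j)\le\frac{C}{|O_r|}\,e^{(D-\delta)t_j}\int_Gf_r(xa_{t_j})f'(x)\,dx.$$
By (2.6) and the product structure of $\nu_*$, the limit of the right side is at most $C\mu_g^+(B^5)\nu(f_r)$. Let $r\to0$. ∎

**Lemma 5.3 (Fourier decay).** *For $\psi\in C_c^\infty(B^2)$, we have $\mu_g^+(\psi e_\xi)\to0$ as $\xi\to\infty$ in $\mathfrak g_1$, locally uniformly in $g$.*

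*Proof.* Put $f_\xi(x)=|\mu_x^+(\chi e_\xi)|$. This function is continuous, $f_\xi\le C\phi$, and $|f_\xi-f_{\xi'}|\le C|\xi-\xi'|\phi$. Since $e_\xi(na_tn'a_{-t})=e_\xi(n)e_{e^{-t}\xi}(n')$, formula (4.1) gives
$$|\mu_g^+(\psi e_\xi)|\le C_\psi\big(\mathcal L_tf_{e^{-t}\xi}(g)+e^{-t}\mathcal L_t\phi(g)\big).$$

It suffices to consider sequences $g_j\to g$ and $\xi_j\to\infty$ with $\xi_j/|\xi_j|\to\xi_0$. For $R>0$, take $t_j=\log(|\xi_j|/R)$. Lemmas 3.1(c) and 5.2 give
$$\limsup_j|\mu^+_{g_j}(\psi e_{\xi_j})|\le C_{\psi,g}\,\nu(f_{R\xi_0})\qquad\text{for every }R>0.$$

By Lemma 5.1, the image of $\chi\mu_x^+$ under $n\mapsto\mathrm{Kil}(\xi_0,\dot n)$ has no atoms. Wiener's lemma then gives $T^{-1}\int_0^Tf_{R\xi_0}(x)\,dR\to0$ as $T\to\infty$, for every $x$. By (B2), $\nu(\phi)=1$. Dominated convergence now gives $\inf_R\nu(f_{R\xi_0})=0$. ∎

Let $\theta$ and $\theta'$ be finite measures on $B^2$ and $B_V$. For a bounded kernel $\mathsf k(v,n)$ with values in the operators on a Hilbert space $\mathcal E$, write $\|\mathsf k\|_{\theta,\theta'}$ for the norm of the operator
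$$L^2(\theta;\mathcal E)\to L^2(\theta';\mathcal E),\qquad W\mapsto\int\mathsf k(\cdot,n)W(n)\,d\theta(n).$$
If $(\tau,\mathcal E)$ is a multiple of a nontrivial irreducible representation of $M$ and $\lambda\ge1$, put
$$\mathsf k_{\tau,\lambda}(v,n)=\tau\Big(\exp\frac{\lambda Z(n,v)}{|\tau|}\Big).$$
The next lemma says that this kernel behaves like a scalar one when $|\tau|$ is large.

**Lemma 5.4.** *Fix $\lambda$ and a bound for the masses of $\theta$ and $\theta'$. As $|\tau|\to\infty$, uniformly in these measures,*
$$\|\mathsf k_{\tau,\lambda}\|_{\theta,\theta'}\le\sup_{\zeta\in\mathfrak m,\,|\zeta|=1}\big\|e^{i\lambda\langle\zeta,Z\rangle}\big\|_{\theta,\theta'}+o(1).$$

*Proof.* By (2.3), all the kernels involved are $C\lambda$-Lipschitz. Partition $B^2$ and $B_V$ into finitely many small cells, and freeze the kernels at one point $(v_j,n_i)$ of each product cell. This changes all the norms by an arbitrarily small amount, uniformly. They become the norms of the finite matrices
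$$\big(\sqrt{\theta'_j\theta_i}\;\mathsf k(v_j,n_i)\big)_{j,i},$$
where $\theta_i$ and $\theta'_j$ are the masses of the cells. It therefore suffices to prove the inequality for these matrices, along a sequence $(\tau_l,\mathcal E_l)$ with $|\tau_l|\to\infty$ along which the masses converge.

Consider the $C^*$-algebra $\prod_l\mathcal B(\mathcal E_l)/\bigoplus_l\mathcal B(\mathcal E_l)$ of bounded sequences modulo null sequences. The norm of an element, or of a finite matrix of elements, is the upper limit of the norms along the sequence. For $Z\in\mathfrak m$, let $T(Z)$ be the class of $(d\tau_l(Z)/(i|\tau_l|))_l$.

These elements are self-adjoint, and $\sum_aT(Z_a)^2=1$. They commute, because $\|[d\tau(Z),d\tau(Z')]\|\le|\tau|\,|[Z,Z']|$. Thus they generate a commutative $C^*$-algebra, each character of which has the form $T(Z)\mapsto\langle\zeta,Z\rangle$ with $|\zeta|=1$. The class of $(\mathsf k_{\tau_l,\lambda}(v,n))_l$ is $e^{i\lambda T(Z(n,v))}$. The norm of a matrix over a commutative $C^*$-algebra is the supremum of its norms at the characters, and the lemma follows. ∎

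**Proposition 5.5.** *Let $\Omega\subset Y$ be compact, $0\le\psi\in C_c^\infty(B^2)$, and $\varepsilon>0$. For every sufficiently large $\lambda$ there are $t_0$ and $R_0$ such that the following holds. If $t\ge t_0$, $|\tau|\ge R_0$, $g,z\in\Omega$, and $W:G\to\mathcal E$ is bounded, Borel and zero outside $\Omega$, then*
$$\int_{B_V}\Big\|e^{(D-\delta)t}\int_N\mathsf k_{\tau,\lambda}(v,n)W(gna_t)\psi(n)\,dn\Big\|^2d\mu_z^-(v)\le\varepsilon\,\mathcal L_t(\|W\|^2)(g).$$

*Proof.* Constants in this proof may depend on $\Omega$ and $\psi$. By compactness, there is $0\le\chi'\in C_c(N)$ of integral $1$ such that $q(x)=\mu_x^+(\chi')$ has a positive lower bound on $\Omega$. Put
$$d\theta(n)=e^{(D-\delta)t}q(gna_t)\psi(n)\,dn,\qquad\theta'=\mu_z^-|_{B_V}.$$
The inner integral in the statement is $\int\mathsf k_{\tau,\lambda}(v,n)\,(W/q)(gna_t)\,d\theta(n)$. The squared $L^2(\theta)$ norm of $(W/q)(gna_t)$ is at most $C\mathcal L_t(\|W\|^2)(g)$. So it suffices to make $\|\mathsf k_{\tau,\lambda}\|_{\theta,\theta'}$ small.

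We have $q(gna_t)=e^{\delta t}\int\chi'(a_{-t}n^{-1}n'a_t)\,d\mu_g^+(n')$. A change of variables gives
$$\theta(e_\xi)=\iint(\psi e_\xi)(n'a_tn^{-1}a_{-t})\,\chi'(n)\,dn\,d\mu_g^+(n')=\mu_g^+(\psi e_\xi)+O\big((1+|\xi|)e^{-t}\big).$$
In particular $\theta$, like $\theta'$, has bounded mass.

Let $|\zeta|=1$, and let $S$ be the operator with scalar kernel $e^{i\lambda\langle\zeta,Z\rangle}$. By (2.1), the kernel of $SS^*$ is $\theta(e_{\lambda[\zeta,\dot v-\dot v']})$. Its Hilbert–Schmidt norm gives
$$\|S\|^4\le C\iint_{B_V\times B_V}\big|\mu_g^+(\psi e_{\lambda[\zeta,\dot v-\dot v']})\big|\,d\mu_z^-(v)\,d\mu_z^-(v')+C\lambda e^{-t}.\tag{5.1}$$

The pairs with $|[\zeta,\dot v-\dot v']|\le\lambda^{-1/2}$ have measure tending to $0$ as $\lambda\to\infty$, uniformly in $z\in\Omega$ and $\zeta$. Otherwise, compactness and vague continuity would give $z$ and a unit vector $\zeta$ such that $\{[\zeta,\dot v-\dot v']=0\}$ has positive $\mu_z^-\otimes\mu_z^-$-measure. This contradicts (2.2) and Lemma 5.1. On the remaining pairs, the integrand in (5.1) tends to $0$ uniformly, by Lemma 5.3.

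Thus $\|S\|$ is uniformly small once $\lambda$ is large and then $t$ is large. Lemma 5.4 completes the proof. ∎

## 6. Large $M$-types

**Proposition 6.1.** *There are $\eta_0>0$ and $R_0$, depending only on $\Gamma$, such that every tame functional of type $(\sigma,s)$ with $|\sigma|\ge R_0$ and $\delta-\eta_0\le s\le\delta$ is zero.*

We first show that, on a compact set, averaging along $V$ at scale $\lambda/|\sigma|$ improves (4.3) by an arbitrarily small factor.

**Lemma 6.2.** *Given a compact $\Omega\subset Y$ and $\varepsilon>0$, there are $\lambda\ge1$, $t_0$ and $R_0\geq\lambda$ such that the following holds. Let $t\ge t_0$. Let $u$ be tame of type $(\sigma,s)$ with $|\sigma|\ge R_0$ and $0\le(\delta-s)t\le1$. Let $\Phi>0$ be $e^{D+3}$-regular with $\|\Phi\|_2\le2$. Put $L=\log(|\sigma|/\lambda)$. Then, for $g,z\in\Omega$,*
$$\int_{B_V}U(ga_{-L}va_L)^2\,d\mu_z^-(v)\le\varepsilon\,\mathcal L_t(U^2/\Phi)(g).$$

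*Proof.* Put $H=\mathcal L_t(U^2/\Phi)(g)^{1/2}$, and let $\varepsilon_1>0$ be small in terms of $\varepsilon$ and $\Omega$. By Cauchy–Schwarz and Lemma 3.1(c), applied to $\Phi$, there is a compact $\Omega'\supset\Omega$ such that, for large $t$,
$$\mathcal L_tU(g)\le C_\Omega H,\qquad\mathcal L_t(1_{Y\setminus\Omega'}U)(g)\le\varepsilon_1H.\tag{6.1}$$
Put $W=1_{\Omega'}w$. Since $\Phi\le C_{\Omega'}$ on $\Omega'$, we also have
$$\mathcal L_t(\|W\|^2)(g)\le C_{\Omega'}H^2.\tag{6.2}$$

Choose nonnegative $\psi_1,\dots,\psi_p\in C_c^\infty(B^2)$ whose sum is at most $1$ and equals $1$ on $\overline B$, and choose $n_i\in\operatorname{supp}\psi_i$. Take the supports so small that every $\Psi$ occurring in the definition of $U$ satisfies
$$\sup_n\Big\|\Psi(n)-\sum_i\psi_i(n)\Psi(n_i)\Big\|\le\varepsilon_1.\tag{6.3}$$
These choices do not depend on $\sigma$.

*Moving along $V$.* Let $r=e^{-L}=\lambda/|\sigma|$, which will be small. For $v\in B_V$, put $y=a_{-L}va_L=\exp(r\dot v+O(r^2))$. For $n\in B^3$, write
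$$y^{-1}n=\mathbf n\,\mathbf m\,a_{\mathbf t}\,\mathbf v\in NMAV.$$
The components are smooth in $(r,v,n)$, and $(\mathbf n,\mathbf m,\mathbf t)=(n,1,0)$ at $r=0$. We have
$$y^{-1}n=n\exp\big(-r\,\mathrm{Ad}(n^{-1})\dot v+O(r^2)\big),$$
and the $\mathfrak g_0$-component of $\mathrm{Ad}(n^{-1})\dot v$ is $-[\dot n,\dot v]$. Therefore
$$\log\mathbf m=rZ(n,v)+O(r^2),\qquad\|\log\mathbf m\|_{C^\ell(B^3)}=O(r).$$

For $\Psi$ as above, $u_{gy}(\Psi)=u_g(\Psi^y)$, where
$$\Psi^y(n)=e^{-s\mathbf t}\sigma(\mathbf m)^{-1}\Psi(\mathbf n).$$
For small $r$ this is supported in $B^2$. Since $r|\sigma|=\lambda$, (2.3) gives
$$\|\Psi^y\|_{C^\ell}\le C_\lambda,\qquad\big\|\Psi^y(n)-\sigma(\exp rZ(n,v))^{-1}\Psi(n)\big\|\le C\lambda r.\tag{6.4}$$

*Cancellation.* Let $M$ act on $\mathcal E=\mathrm{Hom}(E_\sigma,\mathcal H)$ by $\tau(m)T=T\sigma(m)^{-1}$. This is a multiple of $\sigma^*$, so $|\tau|=|\sigma|$. Apply (4.2) to $\Psi^y$, and use (6.4), (6.3) and (6.1). The constant factors $\Psi(n_i)$ have norm at most $1$. Taking the supremum over $\Psi$ therefore gives
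$$U(gy)\le C\sum_{i=1}^p\Big\|e^{(D-\delta)t}\int_N\mathsf k_{\tau,\lambda}(v,n)W(gna_t)\psi_i(n)\,dn\Big\|+C_\Omega\big(\varepsilon_1+\lambda r+C_\lambda e^{-t}\big)H.$$

Apply Proposition 5.5 to $\Omega'$ and each $\psi_i$, and use (6.2). We can fix $\lambda$ so that, for large $t$ and $|\sigma|$, the first term has norm at most $\varepsilon_1H$ in $L^2(B_V,\mu_z^-)$. For large $t$ and $|\sigma|$ we also have $\lambda r+C_\lambda e^{-t}\le\varepsilon_1$. Since $\mu_z^-(B_V)\le C_\Omega$, the integral in the statement is at most $C_\Omega\varepsilon_1^2H^2$. ∎

*Proof of Proposition 6.1.* We use two parameters $b_*$ and $\varepsilon$. They will be fixed below, in this order, in terms of $\Gamma$ only.

Take $b$ and $\Omega_0$ from Lemma 3.2. Let $\Omega$ be the closed neighbourhood of $\Omega_0$ of radius $\sup_{v\in B_V}\mathrm{dist}(o,vo)$. Take $\lambda,t_0,R_0$ from Lemma 6.2. Increase $t_0$ so that $t_0\ge1$ and Lemma 3.2 applies for $t\ge t_0$. Increase $R_0$ so that $R_0\ge\lambda e^{t_0}$. Put
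$$\eta_0=\min\{1/(2t_0),\ \delta-s_1\}.$$

Let $u$ be as in the proposition. Then $L=\log(|\sigma|/\lambda)\ge t_0$, so we can write $L=j_0t$ with $j_0\in\mathbb N$ and $t\in[t_0,2t_0]$. In particular, $(\delta-s)t\le1$. Take $\Phi$ from Lemma 3.2 for this $t$, and define
$$\alpha(g)=\prod_{j=1}^{j_0}b(ga_{-jt})^{-1},\qquad Q=\frac{\alpha U^2}{\Phi},\qquad\mathcal I=\int Q\,d\nu.$$
Since $\alpha\le1$ and $\Phi\ge\phi$, property (B2) gives $\mathcal I\le C_{\sigma,s}\|F\|_2^2<\infty$.

For $n\in B^3$ and $r\ge0$, we have $\mathrm{dist}(gna_{-r}o,ga_{-r}o)\le Ce^{-r}$. For $y\in E:=a_{-L}B_Va_L$ and $r\le L$, we have $\mathrm{dist}(gya_{-r}o,ga_{-r}o)\le Ce^{r-L}$. Since $\log b$ is $1$-Lipschitz, summing geometric series gives
$$\alpha(g)\le C\,\frac{b(g)}{b(ga_{-L})}\,\alpha(gna_t),\qquad\alpha(gy)\le C\alpha(g).\tag{6.5}$$
Here $C$ is independent of $b_*$, $t$ and $L$.

Let $\mathcal G=\{g\in\Gamma\backslash G:\ g\in\Omega_0,\ ga_{-L}\in\Omega_0\}$.

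*Outside $\mathcal G$.* By (4.3), Cauchy–Schwarz and Lemma 3.2,
$$U^2\le C\,\mathcal L_t\Phi\cdot\mathcal L_t(U^2/\Phi)\le Cb^{-2}\Phi\,\mathcal L_t(U^2/\Phi).$$
Multiplying by $\alpha/\Phi$ and using (6.5), we get
$$Q(g)\le\frac{C}{b(g)\,b(ga_{-L})}\,\mathcal L_tQ(g).$$
Outside $\mathcal G$ the denominator is at least $b_*$. By (3.1), the integral of $Q$ over the complement of $\mathcal G$ is at most $C\mathcal I/b_*$. Fix $b_*$ so that this is at most $\mathcal I/4$. This also fixes $\Omega_0$ and $\Omega$.

*On $\mathcal G$.* The function $z\mapsto\mu_z^-(B_V)$ is positive and lower semicontinuous on the compact set $\{z\in\Omega_0:z^-\in\Lambda\}\subset\Gamma\backslash G$. So it is at least some $c_0>0$ there. By (2.5), $\mu_g^-(E)\ge c_0e^{-\delta L}$ for $\nu$-almost every $g\in\mathcal G$. Now (B3) and (2.5) give
$$\int_{\mathcal G}Q\,d\nu\le c_0^{-1}\int\!\!\int_{B_V}(1_{\mathcal G}Q)(ga_{-L}va_L)\,d\mu^-_{ga_{-L}}(v)\,d\nu(g).$$

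The inner integral vanishes unless both $g$ and $ga_{-L}$ lie in $\Omega$. On $\mathcal G$ we have $\Phi\ge\min_{\Omega_0}\phi>0$. Use the second inequality in (6.5), then Lemma 6.2, then the first inequality in (6.5), and finally (3.1). This gives
$$\int_{\mathcal G}Q\,d\nu\le C_{b_*}\varepsilon\int\alpha\,\mathcal L_t(U^2/\Phi)\,d\nu\le C'_{b_*}\varepsilon\int\mathcal L_tQ\,d\nu=C''_{b_*}\varepsilon\,\mathcal I.$$
These constants do not depend on $\varepsilon$. Fix $\varepsilon$ so that the right side is at most $\mathcal I/4$.

*Conclusion.* We have $\mathcal I\le\mathcal I/2$, so $\mathcal I=0$. By lower semicontinuity, $U(g)=0$ whenever $g^-\in\Lambda$. This condition on $g$ is right $N$-invariant. A partition of unity on $N$ therefore shows that $u$ annihilates every section vanishing near a given limit point. There are at least two limit points, and every section is a sum of two sections each vanishing near one of them. Hence $u=0$. ∎

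## 7. The endpoint $s=\delta$

**Proposition 7.1.** *Every tame functional of type $(\sigma,\delta)$ with $\sigma\ne\mathbf 1$ is zero.*

*Proof.* Suppose $u\ne0$.

*The functional is a measure.* Fix $g$. Since $U\le C_{\sigma}F$ and $F$ is regular, Lemma 3.1(c) shows that $\mathcal L_tU(g)$ stays bounded as $t\to\infty$. So the measures $e^{(D-\delta)t}\|w(gna_t)\|\,dn$ on $\overline B$ have a weak limit point $\theta_g$. By (4.2),
$$\|u_g(\Psi)\|\le\int\|\Psi\|\,d\theta_g\qquad(\Psi\in C_c^\infty(B,\mathrm{End}\,E_\sigma)).$$
Finitely many charts $(gB)^+$ cover $\partial X$. Hence $u$ is a Hilbert-space-valued measure of finite variation. By the Radon–Nikodym theorem it has a polar decomposition
$$u(f)=\int_{K/M}\omega(k)f(k)\,d\theta(kM).$$
Here $\theta$ is a finite positive measure and $\omega:K\to\mathcal E$ is Borel, with $\omega(km)=\omega(k)\sigma(m)$ and $\|\omega\|=1$. The measure $\theta$ is unique, and $\omega$ is unique $\theta$-almost everywhere.

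*Both factors are equivariant.* Extend $\omega$ to $G$ by $\omega(ka_tv)=\omega(k)$. Regard $\theta$ as a functional on bounded Borel sections of type $(\mathbf 1,\delta)$, so that $u(f)=\theta(\omega f)$. For $\gamma\in\Gamma$, let $\theta^\gamma$ be the positive measure $f\mapsto\theta(\gamma f)$. Then
$$u(f)=\varrho(\gamma)^{-1}u(\gamma f)=\theta^\gamma\big(\varrho(\gamma)^{-1}\omega(\gamma\,\cdot)f\big).$$
This is another polar decomposition. Hence $\theta^\gamma=\theta$, and $\omega(\gamma\,\cdot)=\varrho(\gamma)\omega$ almost everywhere.

Let $f_0\in I(\mathbf 1,\delta)$ equal $1$ on $K$. The function $g\mapsto\theta(gf_0)$ is a positive $\lambda_0$-eigenfunction on $Y$. By Lemma 2.1 it equals $c\phi$ for some $c>0$.

*Tensor powers.* Let $\mathbf e$ be a highest weight vector of $\sigma$. Let $\sigma_p\subset\sigma^{\otimes p}$ be the irreducible subrepresentation generated by $\mathbf e^{\otimes p}$. Since $M$ is connected and $\sigma\ne\mathbf 1$, the highest weight of $\sigma$ is nonzero, so $|\sigma_p|\to\infty$. Define
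$$u_p(f)=\theta(\omega^{\otimes p}f)\qquad(f\in I(\sigma_p,\delta)).$$
This map is equivariant for $\varrho^{\otimes p}$, and $\|u_p(gf)\|\le c\,\phi(g)\|f\|_{C^0(K)}$. So it is tame.

For each $k\in K$, irreducibility gives $m\in M$ with $\omega(k)\sigma(m)\mathbf e\ne0$. Thus $\omega(k)^{\otimes p}$ is nonzero on the vector $(\sigma(m)\mathbf e)^{\otimes p}\in E_{\sigma_p}$, and so $u_p\ne0$. For large $p$ this contradicts Proposition 6.1. ∎

## 8. Proofs of the main results

**Lemma 8.1.** *Suppose that the unitary representation $\pi=J(\sigma,s)$ is weakly contained in $\Pi=\mathrm{Ind}\,\varrho$. Then $s\le\delta$. If $s>s_1$, there is a nonzero tame functional of type $(\sigma,s)$.*

*Proof.* Take $h_0$ from (L3). After replacing $\varrho$ by a countable multiple, there are unit vectors $h_j$ in $\Pi$ with $\langle\Pi(g)h_j,h_j\rangle\to\langle\pi(g)h_0,h_0\rangle$ locally uniformly.

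For $\varphi\in C_c^\infty(G)$, put $h_j^\varphi=\Pi(\varphi)h_j$. On each compact subset of $G$, these $\mathcal H$-valued functions are bounded and Lipschitz, uniformly in $j$. Their $L^2$ norms tend to $\|\pi(\varphi)h_0\|$.

Fix a nonprincipal ultrafilter, and let $(\varrho',\mathcal H')$ be the corresponding ultrapower of $(\varrho,\mathcal H)$. The formula $h^\varphi(g)=[h_j^\varphi(g)]_j$ defines a continuous $\varrho'$-equivariant function. Along the ultrafilter, $\|h_j^\varphi(\cdot)\|\to\|h^\varphi(\cdot)\|$ locally uniformly. Hence $\|h^\varphi\|_{L^2}\le\|\pi(\varphi)h_0\|$. So the map $\pi(\varphi)h_0\mapsto h^\varphi$ is well defined and extends to a bounded intertwining operator $T:\pi\to\mathrm{Ind}\,\varrho'$.

By admissibility, we can choose $\varphi$ with $\pi(\varphi)h_0=h_0$. Put $F_j(g)=\max_{k\in K}\|h_j^\varphi(gk)\|$. This is dominated by the convolution of $\|h_j(\cdot)\|$ with a fixed function in $C_c(G)$, so the $F_j$ are bounded in $L^2(Y)$. By (2.4),
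$$|\langle\Pi(a_t)h_j^\varphi,h_j^\varphi\rangle|\le\langle S_tF_j,F_j\rangle\le Ce^{(\delta-D)t}\langle F_j,\phi\rangle^2+C_\varphi e^{(s_1-D)t}.$$
The left side tends to $|\langle\pi(a_t)h_0,h_0\rangle|$. So (L3) gives $s\le\delta$.

If $T=0$, then $F_j\to0$ locally uniformly along the ultrafilter. Since $\phi\in L^2(Y)$, this implies $\langle F_j,\phi\rangle\to0$ along it, and (L3) gives $s\le s_1$. So for $s>s_1$ we have $T\ne0$.

Composing $T$ with the quotient map gives a nonzero $G$-map $T':I(\sigma,s)\to\mathrm{Ind}\,\varrho'$. By (L2), $\|T'f\|\le C_{\sigma,s}\|f\|_{C^0(K)}$. Each $T'f$ is a smooth vector, hence a smooth function. Put $u(f)=(T'f)(1)$. Then $u(gf)=(T'f)(g)$, so $u$ is nonzero and $\Gamma$-equivariant. By the Sobolev inequality on $G$, $u$ is continuous for the $C^{\dim G}(K)$ norm.

Let $(f_i)$ be an orthonormal basis of the Sobolev space $H^\ell$ of sections over $K/M$, consisting of eigenfunctions of the Laplacian of $K$. If $\ell$ is large enough in terms of $G$ alone, then $H^\ell\subset C^{\dim G}$ and $\sum_i\|f_i\|_{C^0}^2<\infty$, by Sobolev embedding and Weyl's law on $K$. This is our choice of $\ell$. It gives
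$$F(g)^2\le C_{\sigma}\sum_i\|(T'f_i)(g)\|^2,$$
and the right side is integrable on $\Gamma\backslash G$. So $u$ is tame. ∎

**Proof of Theorem 1.** Suppose the theorem is false. Then there are $\varrho_j$, $\sigma_j\ne\mathbf 1$ and $s_j>\delta-1/j$ such that $J(\sigma_j,s_j)$ is weakly contained in $\mathrm{Ind}\,\varrho_j$. By Lemma 8.1, $s_j\le\delta$. By that lemma and Proposition 6.1, $|\sigma_j|$ is bounded. Pass to a subsequence on which $\sigma_j=\sigma$ and the sign in (L2) are constant.

The semidefinite invariant forms on $I(\sigma,s_j)$ converge to the invariant form on $I(\sigma,\delta)$. Hence $J(\sigma,\delta)$ is unitary. Its matrix coefficients are locally uniform limits of those of the $J(\sigma,s_j)$, so it is weakly contained in $\mathrm{Ind}(\bigoplus_j\varrho_j)$. Lemma 8.1 now gives a nonzero tame functional of type $(\sigma,\delta)$. This contradicts Proposition 7.1. ∎

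**Proof of Corollary 2.** We have $L^2(\Gamma'\backslash G)=\mathrm{Ind}\,\ell^2(\Gamma/\Gamma')$, and subgroups of finite index have the same critical exponent. So Theorem 1 gives (b), and the case $\Gamma'=\Gamma$ gives the first assertion of (a).

A geometrically finite group is finitely generated, so it has a torsion-free subgroup of finite index. On the corresponding manifold, the Laplace spectrum in $[0,D^2/4)$ is a finite set; see [LP], and [Li1, Theorem 1.1] for all rank one spaces. Hence the group has a Laplace gap when $\delta>D/2$. ∎

**Proof of Theorem 3.** Sufficiency is Corollary 2(a). A strong spectral gap implies a Laplace gap by definition. It remains to show that condition (1) fails when $\Gamma$ has a Laplace gap but is not Zariski dense. Lemma 2.1 and the normalization $|\mu_x|=\phi(x)$ did not use Zariski density, so they still apply.

Since $\delta>d/2$, the group $\Gamma$ is non-elementary. As it is not Zariski dense, it preserves a totally geodesic subspace $\mathbb H^{q+1}$ with $1\le q<d$ [CG]. Its limit set lies in the boundary sphere $S^q$, and $d/2<\delta\le q$. In particular $d\ge3$. Let $\sigma$ be the representation of $M=\mathrm{SO}(d)$ on complex traceless symmetric matrices. It is irreducible and nontrivial.

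For $g^+\in S^q$, the chart $n\mapsto(gn)^+$ identifies $\mathfrak g_{-1}=\mathbb R^d$ with $T_{g^+}\partial X$. Let $p_g$ be the orthogonal projection of $\mathbb R^d$ onto the subspace corresponding to $T_{g^+}S^q$. Then $p_{\gamma gma_tv}=m^{-1}p_gm$ for $\gamma\in\Gamma$. Therefore
$$u(f)=\int_{S^q}\mathrm{tr}\big(p_kf(k)\big)\,d\mu_o(kM)$$
is a $\Gamma$-invariant functional on $I(\sigma,\delta)$. It is nonzero because $p_k$ is never scalar. It satisfies $|u(gf)|\le C\phi(g)\|f\|_{C^0(K)}$.

Thus $f\mapsto(g\mapsto u(gf))$ is a nonzero continuous $G$-map $I(\sigma,\delta)\to L^2(\Gamma\backslash G)$. The image of the $K$-finite vectors is a unitary admissible module, hence semisimple. It is a quotient of $I(\sigma,\delta)$, so by (L1) it is $J(\sigma,\delta)$. Hence $L^2(\Gamma\backslash G)$ contains $J(\sigma,\delta)$, and condition (1) fails. ∎
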